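\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\Mb}{\overline{\mathcal M}}

\title{\bf KP integrability of cohomological field theories.\\
From one Hirota equation to a rational curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find all cohomological field theories with a unit whose partition function
becomes a tau-function of the KP hierarchy after a linear change of variables.
The rank is arbitrary and semisimplicity is not assumed. These theories are
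obtained from sums of Witten classes by translations and by the Givental elements
attached to rational vector fields on $\mathbb P^1$. The first KP equation alone
singles them out. In rank one this proves a conjecture of Alexandrov: Hodge
integrals, with or without $\Theta$-classes, are KP integrable only if they are
triple Hodge integrals satisfying the Calabi--Yau condition.
\end{abstract}

{\small\bf MSC 2020: 37K10, 14N35, 14H70, 81R10.}

\tableofcontents

\section{Introduction}

Several partition functions of cohomological field theories (CohFTs) solve the KP
hierarchy once their variables are replaced by suitable linear combinations of the
KP times. This holds for the trivial theory \cite{Wit,Kon}, for Witten's $r$-spin
class \cite{FSZ}, and for linear Hodge integrals \cite{Kaz}. Alexandrov \cite{A1}
proved it for triple Hodge integrals with the Calabi--Yau condition. He also
showed that the corresponding rank one Givental operators are the only ones that
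agree with Heisenberg--Virasoro symmetries of the hierarchy. That is a statement
about operators, and it leaves open whether other partition functions solve the
hierarchy for some other reason. Conjecture 3.1 of \cite{A1} says that for Hodge
and $\Theta$-Hodge integrals they do not.

Many more examples have been found since then \cite{Kra,GJZ,GJYZ}. The most general
results are those of Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin
\cite{ABDKS1,ABDKS2,ABDKS3}: the differentials of topological recursion are KP
integrable exactly when the spectral curve is rational. There the curve is part of
the input, and it prescribes the change of variables. A general CohFT comes with
neither. The Calabi--Yau family has also been characterized recently by a different
property, the constancy of its Dubrovin--Zhang bracket \cite{BCMS}.

In this paper we start from an arbitrary CohFT and an arbitrary linear change of
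variables, and recover the curve. Theorem \ref{T1} extends the classification of
\cite{A1} to all ranks and weakens its hypothesis from an identity of operators to
a single equation for a single function. It says that a semisimple theory
satisfying the first KP equation has the $R$-matrix of a rational vector field.
Theorem \ref{T2} proves both parts of Conjecture 3.1 of \cite{A1}. Theorem
\ref{T3}, our main result, removes semisimplicity and lists all KP integrable
CohFTs with a unit, as collections of cohomology classes. It can be viewed as an
analog for CohFTs of Shiota's characterization of Jacobians \cite{Shi}.

What is new is the necessity of these conditions. Their sufficiency (Proposition
\ref{Psuff}) is in essence contained in \cite{ABDKS2,ABDKS3,ABDKS4}, and we include
a short proof in the form we need. The main observation is that a Hirota equation
for the Kontsevich--Witten tau-function holds for all KdV solitons. Therefore
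Hirota's one- and two-soliton conditions \cite{Hir} can be imposed on a Givental
operator. The idea of transporting Hirota equations along the Givental group goes
back to \cite{Giv2}. Lemma \ref{Lgr} is an algebraic version of the Laplace
transform computations in \cite{Eyn,DOSS,BKS,A1}.

The paper has three further sections. Section \ref{S2} treats semisimple theories,
Section \ref{S3} applies the result to Hodge integrals, and Section \ref{S4} deals
with the general case.

\section{Two sets of Hirota equations}\label{S2}

In this section we compare the Hirota equations of a partition function with those
of a product of solitons.

\subsection{Givental group}

Let $V$ be a space of dimension $N\ge1$ with a nondegenerate symmetric form $\eta$.
A CohFT is a collection of $S_n$-equivariant maps
$\Omega_{g,n}:V^{\otimes n}\to H^{2*}(\Mb_{g,n},\C)$, for $n\ge1$ and $2g-2+n>0$,
satisfying the two gluing axioms. It defines a product by
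$\eta(v_1v_2,v_3)=\Omega_{0,3}(v_1,v_2,v_3)$. \emph{We always assume that this
algebra has a unit}, but the unit need not be flat. For $T=\sum_kT_kz^k$ with
$T_k\in V$ put
\[
Z_\Omega=e^F,\qquad F=\sum_{g,n}\frac{\hbar^{2g-2+n}}{n!}
\int_{\Mb_{g,n}}\Omega_{g,n}\big(T(\psi_1),\dots,T(\psi_n)\big).
\]
Each coefficient in $\hbar$ is a polynomial, so the derivative $\p_A$ along any
$A\in V[[z]]$ makes sense.

Let $R\in1+z\,\mathrm{End}(V)[[z]]$ satisfy $R(z)R^*(-z)=1$, and let
$\delta\in z^2V[[z]]$. The translation by $\delta$, followed by the action of $R$,
gives a CohFT $R\delta\Omega$ \cite{Giv1,PPZ}. One may also take
$\delta\in zV[[z]]$ when the sums defining the translation are finite. Up to a
constant factor,
\begin{equation}\label{giv}
Z_{R\delta\Omega}(T)=\Big(e^{\frac12\cV^R(\p,\p)+\hbar^{-1}\p_\delta}Z_\Omega\Big)(R^{-1}T).
\end{equation}
Here $\cV^R(\p,\p)=\sum\cV^R_{kl}(\p/\p T_k,\p/\p T_l)$, we identify $V$ with $V^*$,
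and the bilinear forms $\cV^R_{kl}$ are given by
\[
\cV^R(z,w)=\sum_{k,l\ge0}\cV^R_{kl}z^kw^l
=\frac{\eta-\eta(R(-z)\,\cdot\,,R(-w)\,\cdot\,)}{z+w}.
\]
By Teleman's theorem \cite{Tel}, every semisimple CohFT equals $R\delta\Omega^{\rm top}$
for some $R$ and some $\delta\in z^2V[[z]]$, where $\Omega^{\rm top}$ is its degree
zero part.

Let $W^r$ be Witten's $r$-spin class. For $1\le\alpha\le r-1$, let $e_\alpha$ be
$(-r)^{\alpha/r-1/2}$ times the standard basis vector of spin $\alpha-1$. Then
$\eta(e_\alpha,e_\beta)=\delta_{\alpha+\beta,r}$. The algebra is local, $e_1$ is
proportional to the unit, and the other $e_\alpha$ span the maximal ideal. By
\cite{FSZ}, $Z_{W^r}$ is a KP tau-function, independent of the times $t_{kr}$, in
the variables
\begin{equation}\label{rspin}
T_k^\alpha=\alpha(\alpha+r)\cdots(\alpha+kr)\,t_{\alpha+kr}.
\end{equation}
It depends on $\hbar$ only through the products $\hbar^{m/(r+1)}t_m$. For $r=2$ it
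is the Kontsevich--Witten tau-function $\tau_{KW}$.

We write $c\cdot W^r$ for the classes $c^{2g-2+n}W^r_{g,n}$. For a semisimple theory,
$\Omega^{\rm top}=\bigoplus_ic_i\cdot W^2$ with $c_i\ne0$, in an orthonormal basis
proportional to the basic idempotents.

\subsection{KP hierarchy}

Put $\Delta(p)=\exp\big(\sum_m\frac{p^{-m}}m\p_{t_m}\big)-1$. The KP hierarchy for
$\tau$ is equivalent to the differential Fay identity \cite{TT}
\begin{equation}\label{fay}
\exp\big(\Delta(p)\Delta(q)\log\tau\big)
=1-\frac{(\Delta(p)-\Delta(q))\,\p_{t_1}\log\tau}{p-q}.
\end{equation}

A \emph{linear change of variables} is a collection of linearly independent forms
$T^\alpha_k(t)$ with coefficients in $\C$. They may involve infinitely many times.
We encode the change by the series
\[
\xi(p)=\sum_{k\ge0}\xi_k(p)z^k=\sum_{m\ge1}\frac{p^{-m}}m\,\frac{\p T}{\p t_m}.
\]
We call $Z(T)$ \emph{KP integrable} if $e^{Q(t)}Z(T(t))$ is a KP tau-function for
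some linear change and some quadratic form $Q$ over $\C$. The case $Q=0$ is the one
considered in \cite{A1}. Since the forms are independent, the resulting equations
for $Z$ hold identically in $T$.

We say that $Z=e^F$ satisfies the \emph{first KP equation} along $A,B,C\in V[[z]]$ if,
identically in $T$,
\begin{equation}\label{kp}
\p_A^4F+6(\p_A^2F)^2+3\p_B^2F-4\p_A\p_CF=0 .
\end{equation}
We denote the constant terms of $A,B,C$ by $a,b,c$, and their coefficients of $z$ by
$a',b',c'$. Adding a quadratic form to $F$ changes \eqref{kp} in two ways: it shifts
$C$ by a multiple of $A$, and it adds a constant. For a partition function this
constant has to vanish, because it is the only term of order $\hbar^0$.

\begin{lemma}\label{Lfirst}
If $Z_\Omega$ is KP integrable, then it satisfies \eqref{kp} with $a$ invertible in
$V$. If $Q=0$, one can take $A,B,C=\p T/\p t_1,\p T/\p t_2,\p T/\p t_3$, and
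\begin{equation}\label{xi0}
\xi_0(p)=\frac a{p-\pi},\qquad \pi=\frac b{2a}\in V.
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{kp} is the first equation of the hierarchy. The terms of
\eqref{fay} of order $\hbar$ that are linear in $t$ give
\[
e^{\Delta(p)\Delta(q)Q}\,\xi_0(p)\xi_0(q)=-a\,\frac{\xi_0(p)-\xi_0(q)}{p-q}.
\]
The coefficients of $\xi_0$ span $V$, so $V=V\cdot V\subset aV$. For $Q=0$ the
coefficient of $q^{-2}$ gives \eqref{xi0}.
\end{proof}

For a series $P$ put $P(D)Z\cdot Z=P(\p_s)Z(t+s)Z(t-s)|_{s=0}$. If this vanishes, we
call $P$ a \emph{Hirota equation} for $Z$. Thus \eqref{kp} is the Hirota equation
$D_A^4+3D_B^2-4D_AD_C$. More generally, the KP hierarchy for $e^QZ(T(t))$ is a system
of Hirota equations for $Z$.

The soliton tau-functions are
\begin{equation}\label{sol}
\sum_I\prod_{s\in I}\epsilon_se^{\theta_s}
\prod_{s<s'\in I}\frac{(p_s-p_{s'})(\bar p_s-\bar p_{s'})}{(p_s-\bar p_{s'})(\bar p_s-p_{s'})},
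\qquad\theta_s=\sum_mt_m(p_s^m-\bar p_s^m),
\end{equation}
where $I$ runs over the subsets of a finite set. For $\bar p_s=-p_s$ they solve the
KdV hierarchy. Let $\tau_{BGW}$ be the Br\'ezin--Gross--Witten tau-function. It
solves the KdV hierarchy and depends on $\hbar$ through the products $\hbar^mt_m$.

\begin{lemma}\label{Ldense}
Consider products $\tau_1(t^1)\cdots\tau_M(t^M)$, and let $P$ be a polynomial.

(a) If $P$ is a Hirota equation for all products of solitons, then it is one for all
products of KP tau-functions.

(b) Suppose $P$ is a Hirota equation for one product whose factors are $\tau_{KW}$ or
$\tau_{BGW}$, taken at nonzero values of $\hbar$. Then it is one for all products of
KdV tau-functions.
\end{lemma}

\begin{proof}
The ratio $P(D)Z\cdot Z/Z^2$ is a polynomial in the derivatives of order at least two
of the $\log\tau_i$. For a KP tau-function these derivatives are universal
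polynomials in $w_{jm}=\p_{t_1}^j\p_{t_m}\log\tau$, $j,m\ge1$. For a KdV tau-function
they are universal polynomials in $u=\p_{T_0}^2\log\tau$ and its $T_0$-derivatives
\cite{Dic}. The factors have separate variables, so it is enough to show that these
generators are algebraically independent for one factor.

(a) To first order in the amplitudes,
$w_{jm}(0)=\sum_s\epsilon_s(p_s-\bar p_s)^j(p_s^m-\bar p_s^m)$. The polynomials
$(p-\bar p)^j(p^m-\bar p^m)$ are linearly independent, since those of equal degree
vanish to different orders at $p=\bar p$. So, for enough generic solitons, any finite
set of the $w_{jm}(0)$ depends submersively on the amplitudes.

(b) By rescaling the times we may take $\hbar=1$. We have
$\p u/\p T_k=\rho_{k+1}'$, where the homogeneous differential polynomials $\rho_k$
satisfy
\[
\rho_0=1,\qquad(2k+1)\rho_{k+1}'=u'\rho_k+2u\rho_k'+\tfrac14\rho_k''' .
\]
On the line $T_{>0}=0$ we have $u=T_0$ for $\tau_{KW}$ and $u=\frac18(1-T_0)^{-2}$ for
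$\tau_{BGW}$. By induction, $\rho_k$ is a polynomial of degree $k$ in the first case,
and a positive multiple of $(1-T_0)^{-2k}$ in the second. Hence the Wronskian of
$\rho_1',\dots,\rho_{n+1}'$ is nonzero. This Wronskian is the Jacobian of
$u,u',\dots,u^{(n)}$ with respect to $T_0,\dots,T_n$.
\end{proof}

\begin{lemma}\label{Ltrans}
Let $Z^0=\prod_i\tau_i(t^i)$, where $\tau_i$ depends on $\hbar$ only through
$\hbar^{w_im}t^i_m$ for a rational $w_i>0$. Give $t^i_m$ and $\p/\p t^i_m$ the weight
$w_im$. Let $\cV$ be a symmetric bilinear form, let $\delta$ involve only times of
weight greater than $1$, and put
$Z=e^{\frac12\cV(\p,\p)+\hbar^{-1}\p_\delta}Z^0$. Then a formal series $P$ is a Hirota
equation for $Z$ if and only if each homogeneous component of $Pe^{\cV/4}$ is a Hirota
equation for $Z^0|_{\hbar=1}$.
\end{lemma}

\begin{proof}
Use $\hbar^{w_im}t^i_m$ as variables. Then $Z^0$ does not depend on $\hbar$, and a
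derivative of weight $d$ acquires the factor $\hbar^d$. All expressions become formal
series in these variables and a fractional power of $\hbar$. Passing from the two
arguments $t\pm s$ to $t$ and $s$, we get
\[
P(D)Z\cdot Z=e^{\frac14\cV(\p,\p)+\hbar^{-1}\p_\delta}
\Big[(Pe^{\cV/4})(D)\,Z^0\cdot Z^0\Big].
\]
The operator in front equals $1$ plus positive powers of $\hbar$, so it is
invertible. Inside the bracket, components of different weights come with different
powers of $\hbar$.
\end{proof}

\subsection{Givental elements of rational vector fields}

By \emph{local data} we mean distinct points $\pi_1,\dots,\pi_M\in\C$, integers
$r_i\ge2$, and formal coordinates $p=p_i(\zeta)$ with $p_i(0)=\pi_i$ and
$p_i'(0)\neq0$. Let $V=\bigoplus V_i$, where $V_i$ is the state space of $W^{r_i}$.
Put $X_i=\zeta^{1-r_i}\p_\zeta$. Omitting the index $i$, define $V_i$-valued series
$\phi_k$, $k\in\mathbb Z$, by $X_i\phi_k=\phi_{k-1}$ and
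\[
\phi_k(\zeta)=\sum_{\alpha=1}^{r-1}
\frac{e_{r-\alpha}\,\zeta^{\alpha+kr}}{\alpha(\alpha+r)\cdots(\alpha+kr)}\quad(k\ge0).
\]
In particular $\phi_{-1}=\sum_\alpha e_\alpha\zeta^{-\alpha}$. In the variables
\eqref{rspin} we have $\sum_{r\nmid m}t_m\zeta^m=\sum_{k\ge0}\eta(\phi_k,T_k)$.

Below $p=p_i(\zeta)$ and $q=p_j(\omega)$. The sign $\equiv$ means that we discard
every monomial whose exponent of $\zeta$ is divisible by $r_i$ or whose exponent of
$\omega$ is divisible by $r_j$.

Write $X_i=X_i(p)\p_p$, and let $X_-(p)$ be the sum of the principal parts of the
$X_i(p)$. Then $Y_i=X_i-X_-$ is regular at $\pi_i$. Let $\xi_0(p)$ be the sum of the
principal parts, in the variable $p$, of the $\phi^i_{-1}$. Define bilinear forms
$\Gamma_{kl}$, $\cY_{kl}$ and operators $R_k$ on $V$, for $k,l\ge0$, by
\begin{gather}
\Gamma^{ij}:=\log\frac{p-q}{(\zeta-\omega)^{\delta_{ij}}}
\equiv\sum\Gamma_{kl}\big(\phi^i_k(\zeta),\phi^j_l(\omega)\big),\qquad
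\frac{Y_i(p)-Y_j(q)}{p-q}\equiv\sum\cY_{kl}\big(\phi^i_k(\zeta),\phi^j_l(\omega)\big),
\nonumber\\
\xi_0(p)\equiv\sum_{k\ge0}(-1)^kR_k\,\phi^i_{k-1}(\zeta).\label{Rdef}
\end{gather}
Then $R_0=1$. Let $\Gamma(z,w)$, $\cY(z,w)$ and $R(z)$ be the generating series.

\begin{lemma}\label{Lgr}
For any local data,
\begin{gather}
\eta(\xi_0(p),\xi_0(q))=-\frac{X_-(p)-X_-(q)}{p-q},\label{metric}\\
(z+w)\Gamma(z,w)=\eta-\eta(R(-z)\,\cdot\,,R(-w)\,\cdot\,)+zw\,\cY(z,w).\label{edge}
\end{gather}
\end{lemma}

\begin{proof}
Let $X_i$ act on $\zeta$ and $X_j$ on $\omega$. Then
\[
(X_i+X_j)\Gamma^{ij}=\delta_{ij}\,\eta\big(\phi^i_{-1}(\zeta),\phi^j_{-1}(\omega)\big)
+\frac{X_-(p)-X_-(q)}{p-q}+\frac{Y_i(p)-Y_j(q)}{p-q}.
\]
Neither the left side nor the last term contains a monomial singular in both
variables. So the two sides of \eqref{metric} have the same doubly principal parts.
Both are rational and vanish at infinity in each variable, so they are equal. Now
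substitute \eqref{metric} and \eqref{Rdef} into the identity above. The coefficient
of $\phi^i_{k-1}\otimes\phi^j_{l-1}$ is the coefficient of $z^kw^l$ in \eqref{edge}.
\end{proof}

Let $X=X(p)\p_p$ be a rational vector field on $\mathbb P^1$ that is regular at
$\infty$, so that the polynomial part of $X(p)$ has degree at most $2$. Let its poles
be $\pi_i$, of orders $r_i-1$. Choose local coordinates in which $X=X_i$. In terms of
spectral curves, $X=\p/\p x$ for a rational differential $dx$ with zeros $\pi_i$.

All $Y_i$ equal the polynomial part of $X(p)$, so $\cY=0$. Setting $w=-z$ in
\eqref{edge}, we see that the series $R^X:=R$ is symplectic, and
\begin{equation}\label{GV}
\Gamma=\cV^{R^X}.
\end{equation}
Define $\xi^X=\sum\xi_kz^k$ by
\begin{equation}\label{rec}
\xi_{k+1}=-X\xi_k+{\rm const},\qquad\xi_{k+1}(\infty)=0 .
\end{equation}
The $\xi_k$ are rational, with poles only at the $\pi_i$. Let $\cF(X)$ be the family
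of CohFTs
\begin{equation}\label{family}
R^X\delta\Big(\bigoplus_ic_i\cdot W^{r_i}\Big),\qquad
c_i\in\C^*,\quad\delta\in zV[[z]],\quad\delta_1\text{ nilpotent}.
\end{equation}
The translation is a finite sum, because each insertion of $\delta$ raises the
cohomological degree of the pushforward by a positive amount.

\begin{proposition}\label{Psuff}
The series $\xi^X$ defines a linear change of variables. After this change,
$Z_\Omega$ is a KP tau-function for every $\Omega\in\cF(X)$.
\end{proposition}

\begin{proof}
Apply $(-X)^k$ to \eqref{Rdef}. We find that the singular part of $(R^X)^{-1}\xi^X$
at $\pi_i$, in the coordinate $\zeta$, is $\sum_k(-1)^k\phi^i_{-k-1}z^k$. The pole
orders show that the components of $\xi^X$ are linearly independent. The principal
part of $\zeta^{-n}/n$ at $\pi_i$ is $-[\zeta^n]\log(p-p_i(\zeta))$. Hence, in the
variables \eqref{rspin}, the substitution of $(R^X)^{-1}T(t)$ is
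\begin{equation}\label{sub}
t^i_n=\sum_mt_m\,[\zeta^n]\,p_i(\zeta)^m .
\end{equation}
The factor $Z_{W^{r_i}}$ does not depend on $t^i_n$ when $r_i\mid n$. So by
\eqref{GV} we may replace $\cV^{R^X}$ in \eqref{giv} by the form $\tilde\Gamma$ whose
entries are the coefficients $[\zeta^n\omega^{n'}]\Gamma^{ij}$, $n,n'\ge1$.

Take a product of solitons \eqref{sol} with formal parameters $\zeta_s,\bar\zeta_s$.
The operator $e^{\frac12\tilde\Gamma(\p,\p)}$ rescales the amplitudes, and it turns the
interaction factors into the cross-ratios of the points $p_i(\zeta_s)$,
$p_i(\bar\zeta_s)$. The substitution \eqref{sub} turns the phases into those of the
same points. The result is again a soliton \eqref{sol}.

Therefore, if $P$ is a KP Hirota equation pulled back by \eqref{sub}, then
$Pe^{\tilde\Gamma/4}$ is a Hirota equation for all products of solitons. So is each of
its homogeneous components, since the local cross-ratios have degree zero in the
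parameters. It remains to apply Lemma \ref{Ldense}(a) and Lemma \ref{Ltrans} with
$w_i=1/(r_i+1)$. The latter applies because $\delta$ shifts only the times $t^i_n$
with $n>r_i+1$.
\end{proof}

\subsection{Classification of semisimple theories}

For $M=1$ the next lemma is equivalent to Lemma 2.3 of \cite{A1}, where it is proved
by an induction on coefficients.

\begin{lemma}\label{Lrigid}
If all $r_i=2$ and $\cY=0$, then all $Y_i$ are equal to one polynomial of degree at
most $2$.
\end{lemma}

\begin{proof}
Subtracting such a polynomial from all $Y_i$ does not change $\cY$. Put
$\bar p=p_i(-\zeta)$ and $\bar q=p_j(-\omega)$. Let a dot denote the first-order
variation in which every point near $\pi_i$ moves along $Y_i$. The condition $\cY=0$
says exactly that $\dot\lambda=0$, where
\[
\lambda=\frac{(p-q)(\bar p-\bar q)}{(p-\bar q)(\bar p-q)}.
\]
On the space of polynomials of degree at most $2$ in a variable $y$, consider the
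polarized discriminant $\langle f,g\rangle=f_1g_1-2f_0g_2-2f_2g_0$. The series
$n_i(\zeta)=(y-p)(y-\bar p)/(p-\bar p)$ satisfy
$\langle n_i(\zeta),n_j(\omega)\rangle=(1+\lambda)/(1-\lambda)$. Hence
\begin{equation}\label{skew}
\langle\dot n_i(\zeta),n_j(\omega)\rangle+\langle n_i(\zeta),\dot n_j(\omega)\rangle=0 .
\end{equation}

Let $\cE$ be the span of the Laurent coefficients of all $n_i$. We claim that $\cE$ is
nondegenerate and that, after subtracting a polynomial from the $Y_i$, it contains the
coefficients of all $\dot n_i$. This is clear if $\dim\cE=3$. Otherwise take
$0\neq\nu\in\cE^\perp$. For every $i$,
\[
2\nu_2\,p\bar p+\nu_1(p+\bar p)+2\nu_0=0 .
\]
If $\nu$ were isotropic, this would force $p$ or $\bar p$ to be constant. So
$\cE^\perp$ has no isotropic vectors. It is therefore the line $\C\nu$, and $\cE$ is
nondegenerate.

The relation above says that $\bar p=\sigma(p)$ for a M\"obius involution $\sigma$
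independent of $i$. Each $X_i$ is $\sigma$-invariant, so $\sigma_*X_--X_-$ is a regular
vector field on $\mathbb P^1$, that is, a polynomial of degree at most $2$. Replace
$X_-$ by $\frac12(X_-+\sigma_*X_-)$. Then the $Y_i$ become $\sigma$-invariant, so the
variation preserves the relation $\bar p=\sigma(p)$. Thus
$\langle\dot n_i,\nu\rangle=0$, and the claim follows.

By \eqref{skew}, a linear relation among the coefficients of the $n_i$ implies the
same relation among those of the $\dot n_i$. So $\dot n_i=Ln_i$ for a linear operator
$L$ on $\cE$, and $L$ is skew. Extend it by zero on $\cE^\perp$. Since
$\mathfrak{so}_3\cong\mathfrak{sl}_2$, the operator $L$ is induced by a regular vector
field on $\mathbb P^1$. After subtracting this field we have $\dot n_i=0$. Then the
root $p$ of $n_i$ does not move, that is, $Y_i=0$.
\end{proof}

\begin{theorem}\label{T1}
Let $\Omega=R\delta\Omega^{\rm top}$ be a semisimple CohFT of rank $N$. Suppose that
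$Z_\Omega$ satisfies the first KP equation along $A,B,C$, and that none of the $N$
components of $R^{-1}A$ in the idempotent basis vanishes identically. Then $R=R^X$ for
a rational vector field $X$ with $N$ simple poles. In particular, $\Omega\in\cF(X)$
and $Z_\Omega$ solves the whole hierarchy after the change $\xi^X$.

For this change, $A,B,C$ are $\p T/\p t_1,\p T/\p t_2,\p T/\p t_3$. With $\pi=b/2a$,
\begin{equation}\label{Xform}
\begin{gathered}
X(p)=\eta\Big(a,\frac a{p-\pi}\Big)+x_0+x_1p+x_2p^2,\\
a'=a(x_1+2x_2\pi),\qquad b'=2a(x_0+2x_1\pi+3x_2\pi^2).
\end{gathered}
\end{equation}
\end{theorem}

\begin{proof}
We work in the variables $R^{-1}T$, where the three directions are $R^{-1}A$,
$R^{-1}B$, $R^{-1}C$. Let $P(y)=y_1^4+3y_2^2-4y_1y_3$, with $y_1,y_2,y_3$ standing for
the derivatives along them. By \eqref{giv}, Lemma \ref{Ltrans} and Lemma
\ref{Ldense}(b), each homogeneous component of $Pe^{\cV^R/4}$ is a Hirota equation for
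all products of KdV tau-functions. We evaluate these components on solitons and add
them up, as formal series in the soliton parameters.

A KdV soliton in the $i$-th factor has the phase $2\sum_k\eta(\phi^i_k(\zeta),T_k)$. Its
derivatives along the three directions are odd power series $y^i_1,y^i_2,y^i_3$ in
$\zeta$, and $y_1^i\ne0$ by assumption. The terms linear in the amplitude give
$P(y^i)=0$. Put $p_i=\frac12(y^i_2/y^i_1+y^i_1)\in\C((\zeta))$. Then
\begin{equation}\label{disp}
y^i_m(\zeta)=p_i(\zeta)^m-p_i(-\zeta)^m,\qquad m=1,2,3.
\end{equation}

Next take two solitons, in the factors $i$ and $j$, and define $p,\bar p,q,\bar q$ as
in the proof of Lemma \ref{Lrigid}. We have
\[
P\big(y^i(\zeta)+y^j(\omega)\big)=12(p-\bar p)(q-\bar q)(p-\bar q)(q-\bar p),
\]
and $P(y^i(\zeta)-y^j(\omega))$ is obtained by exchanging $q$ and $\bar q$. So the terms
bilinear in the two amplitudes give
\begin{equation}\label{two}
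(p-q)(\bar p-\bar q)=\Big(\frac{\zeta-\omega}{\zeta+\omega}\Big)^{2\delta_{ij}}
e^{4\sum\cV^R_{kl}(\phi^i_k(\zeta),\phi^j_l(\omega))}\,(p-\bar q)(\bar p-q).
\end{equation}

Let $i=j$, and let $m$ be the lowest nonzero exponent occurring in $p_i$. Compare the
terms of lowest total degree in \eqref{two}. For even $m$ they give
$(\zeta+\omega)^2=(\zeta-\omega)^2$, which is false. For odd $m$ they give
\[
(\zeta^m-\omega^m)^2(\zeta+\omega)^2=(\zeta^m+\omega^m)^2(\zeta-\omega)^2,
\]
so $m=\pm1$. The value $m=-1$ is excluded because $y^i_1=p-\bar p$ has no pole. Thus
$p_i$ is a formal coordinate at a finite point $\pi_i$.

If $\pi_i=\pi_j$ for some $i\ne j$, the lowest terms of \eqref{two} give
$(p_i'(0)\zeta-p_j'(0)\omega)^2=(p_i'(0)\zeta+p_j'(0)\omega)^2$, which is false. So the
$p_i$ form local data with all $r_i=2$.

The logarithm of \eqref{two} now says that $\Gamma=\cV^R$. Setting $w=0$ in
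\eqref{edge}, we see that $R$ is the series defined by \eqref{Rdef}. Then \eqref{edge}
gives $\cY=0$. By Lemma \ref{Lrigid}, the $X_i$ are the expansions of one rational
vector field $X$ whose only poles are the $\pi_i$. Hence $R=R^X$.

Comparing \eqref{disp} with \eqref{sub} identifies $A,B,C$. By Lemma \ref{Lfirst},
$\xi_0=a/(p-\pi)$, and the coefficient of $q^{-1}$ in \eqref{metric} gives
$X_-=\eta(a,\xi_0)$. Finally, \eqref{rec} gives $\xi_1=aX(p)(p-\pi)^{-2}-ax_2$. Its
coefficients of $p^{-1}$ and $p^{-2}$ are $a'$ and $b'/2$.
\end{proof}

\begin{remark}
The condition on $A$ holds if $a$ is invertible. In rank one it just says $A\ne0$. Some
such condition is needed: otherwise one could add an arbitrary direct summand that the
three directions do not see.
\end{remark}

\section{Hodge integrals}\label{S3}

\subsection{Insertion of $\Theta$-classes}

Let $\Omega=R\delta\Omega^{\rm top}$ be semisimple with a flat unit, and let
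$\Theta_{g,n}$ be Norbury's classes. The partition function $Z_{\Theta\Omega}$ of the
classes $\Theta_{g,n}\Omega_{g,n}$ is given by \eqref{giv} with two changes: $\delta$
is replaced by $\delta/z$, and each factor $\tau_{KW}$ is replaced by $\tau_{BGW}$. This
is \cite[Proposition 3.9]{Nor} combined with the equality $Z_\Theta=\tau_{BGW}$ proved
in \cite{CGG}.

\begin{lemma}\label{Ltheta}
The functions $Z_\Omega$ and $Z_{\Theta\Omega}$ have the same Hirota equations. In
particular, they satisfy \eqref{kp} along the same directions, and they are KP
integrable for the same changes of variables.
\end{lemma}

\begin{proof}
Apply Lemma \ref{Ltrans}, with all $w_i=1/3$ for the first function and all $w_i=1$ for
the second, and then Lemma \ref{Ldense}(b). In both cases $P$ is a Hirota equation
exactly when every homogeneous component of $Pe^{\cV^R/4}$ is one for all products of
KdV tau-functions.
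\end{proof}

\subsection{The Calabi--Yau condition}

Consider the rank one theory
$\Omega^{\bf s}=\exp\big(\sum_{k\ge1}s_k\,\mathrm{ch}_{2k-1}(\mathbb E)\big)$, where
$\mathbb E$ is the Hodge bundle. By Mumford's formula \cite{Mum}, its $R$-matrix is
\[
R_{\bf s}(z)=\exp\Big(\sum_{k\ge1}\frac{B_{2k}}{(2k)!}s_kz^{2k-1}\Big).
\]
Put $\Lambda(u)=\sum_iu^ic_i(\mathbb E)$. Then
$\Omega^{\bf s}=\Lambda(u_1)\Lambda(u_2)\Lambda(u_3)$ when
\begin{equation}\label{miwa}
s_k=(2k-2)!\,\big(u_1^{2k-1}+u_2^{2k-1}+u_3^{2k-1}\big).
\end{equation}
We write the Calabi--Yau condition as $u_1u_2+u_2u_3+u_3u_1=0$, so that it includes the
linear and the trivial cases.

\begin{theorem}\label{T2}
Let $Z$ be either $Z_{\Omega^{\bf s}}$ or $Z_{\Theta\Omega^{\bf s}}$. The following are
equivalent:

(i) $Z$ is KP integrable;

(ii) $Z$ satisfies the first KP equation along some $A,B,C$ with $A\ne0$;

(iii) $\bf s$ is given by \eqref{miwa} for a triple satisfying the Calabi--Yau condition.
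\end{theorem}

\begin{proof}
By Lemma \ref{Ltheta} it is enough to treat $Z_{\Omega^{\bf s}}$. By Lemma
\ref{Lfirst}, Theorem \ref{T1} and Proposition \ref{Psuff}, each of (i) and (ii) is
equivalent to $R_{\bf s}=R^X$ for some $X$ with one simple pole. It remains to list
these $R^X$.

A M\"obius transformation of $p$ changes $\Gamma^{11}$ by functions of one variable, so
by \eqref{GV} it does not change $R^X$. Move the pole of $X$ to $0$ and one of its zeros
to $\infty$. After rescaling $p$,
\[
X=\frac{(1+\nu_1p)(1+\nu_2p)}p\,\p_p .
\]
Put $x=\zeta^2/2$. Termwise Gaussian integration of \eqref{Rdef} gives
\[
R^X(-z)=\frac1{\sqrt{2\pi z}}\int\frac{dx}p\,e^{-x/z}.
\]
This equals $1$ if $\nu_1=\nu_2=0$. Otherwise we may assume $\nu_1\ne0$. Then the
integral is evaluated in \cite[Lemma 2.5]{A1}, and it gives $R^X=R_{\bf s}$ with
$\bf s$ as in \eqref{miwa} for
\[
(u_1,u_2,u_3)=\big(\nu_1(\nu_2-\nu_1),\,-\nu_1\nu_2,\,\nu_2(\nu_1-\nu_2)\big).
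\]
These triples satisfy the Calabi--Yau condition. Conversely, a nonzero triple
satisfying it can be ordered so that $u_1+u_2\ne0$. It then arises from
$\nu_1^2=-u_1-u_2$ and $\nu_2=-u_2/\nu_1$.
\end{proof}

The implication (i)$\Rightarrow$(iii) is Conjecture 3.1 of \cite{A1}.

\section{Theories that are not semisimple}\label{S4}

In Sections \ref{S41} and \ref{S42} we let $\Omega$ be any CohFT with a unit that
satisfies \eqref{kp} with $a$ invertible.

\subsection{The generic point}\label{S41}

Let $\mu$ be a formal point of $V$ and $\cO=\C[[\mu]]$. Let $K$ be an algebraic closure
of the fraction field of $\cO$. As an abstract field $K$ is isomorphic to $\C$, so
Section \ref{S2} applies over $K$. The derivations $\p/\p\mu^\alpha$ extend to $K$.

Consider the shifted CohFT over $\cO$,
\[
\Omega^\mu_{g,n}=\sum_{m\ge0}\frac1{m!}\,
\mathrm{pr}_*\,\Omega_{g,n+m}(\,\cdot\,,\mu^{\otimes m}),
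\]
where $\mathrm{pr}$ forgets the last $m$ points. Its algebra $V_\cO$ has a unit, because
multiplication by the unit of $V$ is invertible over $\cO$.

The ancestor--descendant relation \cite{KM,Giv1} says that $\log Z_\Omega(\mu/\hbar+T)$
and $\log Z_{\Omega^\mu}([ST]_+)$ differ by a polynomial of degree at most two in $T$.
Here $S=1+\sum_{k\ge1}S_kz^{-k}$, and $S_k=O(\mu^k)$. Both $S$ and the quadratic term are
built from the genus zero correlators of $\Omega$. Hence $Z_{\Omega^\mu}$ satisfies
\eqref{kp} along three directions in $V_\cO[[z]]$. They depend only on $A,B,C$ and on
these correlators, and they reduce to $A,B,C$ at $\mu=0$. We keep the same letters for
them. The element $a$ is invertible in $V_\cO$.

Put $\Phi=\int\Omega^\mu_{0,4}$ and $\vartheta(v)=\eta(a^2,v)$. Call a bilinear form
$\beta(v,w)$ \emph{special} if $\beta(v,w)=\beta(vw,1)$. We use subscripts for
derivatives of the genus zero part $F^0$ of $\log Z_{\Omega^\mu}$ at $\hbar=1$. For
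$v,w\in V$ and any directions $A,B$, we have at $T=0$
\begin{equation}\label{low}
F^0_{AB}=0,\qquad F^0_{ABv}=\eta(ab,v),\qquad
F^0_{ABvw}=\Phi(a,b,v,w)+\eta(a'b+ab',vw).
\end{equation}

\begin{lemma}\label{Lss}
The algebra $V_K$ is semisimple.
\end{lemma}

\begin{proof}
The genus zero part of \eqref{kp} is $6(F^0_{AA})^2+3F^0_{BB}-4F^0_{AC}=0$. By
\eqref{low}, the form
\begin{equation}\label{quart}
12\,\vartheta(v)\vartheta(w)+3\Phi(b,b,v,w)-4\Phi(a,c,v,w)
\end{equation}
is therefore special.

Suppose $V_K$ is not semisimple. Take a nonzero $v$ in the socle of a nonreduced local
factor. Then $v^2=0$, and $yv=\ell(y)v$ for all $y$, where $\ell:V_K\to K$ is an algebra
homomorphism. Also $\eta(v,v)=\eta(v^2,1)=0$.

The derivative of the structure constants along $x$ is $\Phi(x,\cdot,\cdot,\cdot)$.
Differentiating $v^2=0$, we get for all $x,y\in V_K$
\[
\Phi(x,y,v,v)=-2\eta(v\,\p_xv,y)=-\ell(y)\,\p_x\eta(v,v)=0 .
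\]
Setting $w=v$ in \eqref{quart} now gives $0=\vartheta(v)=\ell(a)^2\eta(1,v)$. Since $a$
is invertible, $\eta(1,v)=0$. Then $\eta(y,v)=\ell(y)\eta(1,v)=0$ for all $y$, which
contradicts the nondegeneracy of $\eta$.
\end{proof}

\subsection{Return to the origin}\label{S42}

Suppose a partition function solves the hierarchy after a change $\xi$, with $Q=0$. Let
the subscript $p$ denote the derivative along $\xi(p)$. The genus zero part of
\eqref{fay} is
\begin{equation}\label{dfay}
\exp F^0_{pq}=1-\frac{F^0_{Ap}-F^0_{Aq}}{p-q}.
\end{equation}

\begin{lemma}\label{Ldesc}
Let $N\ge2$. There is a rational vector field $X$ over $\C$, with $N$ poles counted with
multiplicity, and an isometry of $V$ with its state space, such that $Z_\Omega$ is a KP
tau-function after the change $\xi^X$. The first three directions of this change are
$A,B,C$.
\end{lemma}

\begin{proof}
By Lemma \ref{Lss}, Theorem \ref{T1} applies to $\Omega^\mu$ over $K$. It gives a vector
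field $X$ and a change $\xi$ over $K$. The series $\xi_0=a/(p-\pi)$ is defined over
$\cO$. We first show that $\pi$ generates the algebra $V$ at $\mu=0$.

The coefficient of $q^{-2}$ in \eqref{dfay} is
$F^0_{Bp}+(F^0_{Ap})^2=2pF^0_{Ap}-2F^0_{AA}$. By \eqref{low}, the form
\[
\Phi\big(\xi_0(p),b-2pa,v,w\big)+2\Phi(a,a,v,w)
+2\,\vartheta\Big(\frac v{p-\pi}\Big)\vartheta\Big(\frac w{p-\pi}\Big)
\]
is special. It is defined over $\cO$, so it remains special at $\mu=0$.

Set $\mu=0$, and let $\chi$ be the minimal polynomial of $\pi$, of degree $d$. Multiply
the form by $\chi(p)$ and take the coefficient of $p^{-1}$. The terms with $\Phi$ become
polynomial in $p$ and drop out. Write
\[
\frac{\chi(s)-\chi(t)}{s-t}=\sum_{i,j<d}\chi_{ij}s^it^j .
\]
We find that $\sum\chi_{ij}\vartheta(\pi^iv)\vartheta(\pi^jw)$ is special. The pairing
$\vartheta(vw)$ is nondegenerate, so there is $m\in V$ with
\[
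mv=\sum_{i,j<d}\chi_{ij}\,\vartheta(\pi^iv)\,\pi^j\qquad\text{for all }v\in V .
\]
The matrix $(\chi_{ij})$ is invertible, and the functionals $\vartheta(\pi^i\,\cdot\,)$
with $i<d$ are independent. Hence $mV=\C[\pi]$. This space contains $1$, so $m$ is
invertible and $\C[\pi]=V$.

Since $N\ge2$, the elements $1$ and $\pi$ are therefore part of an $\cO$-basis of
$V_\cO$. The formula for $a'$ in \eqref{Xform} gives $x_1,x_2\in\cO$, and then the
formula for $b'$ gives $x_0\in\cO$. So the expansion of $X$ at infinity is defined over
$\cO$, and by \eqref{rec} so is $\xi$. We may now set $\mu=0$ in $X$, in $\xi$, in
\eqref{metric} and \eqref{rec}, and in the equations of the hierarchy.

At $\mu=0$ the function $X_-=\vartheta(1/(p-\pi))$ has denominator exactly $\chi$, of
degree $N$, because $\vartheta(vw)$ is nondegenerate. Both $\xi_0$ and $\xi_0^X$ identify
the dual of the respective state space with the space of functions $f/\chi$,
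$\deg f<N$. Both satisfy \eqref{metric}. So an isometry carries $\xi_0$ to $\xi_0^X$, and
by \eqref{rec} it carries $\xi$ to $\xi^X$.
\end{proof}

We need one more fact. Replacing $\delta$ by $\delta+vz^{n-2}$, with $n\ge4$, shifts the
argument of \eqref{giv} by $\hbar^{-1}R(z)vz^{n-2}$. For dimension reasons,
\begin{equation}\label{shift}
\parbox{0.82\textwidth}{this keeps the genus zero correlators with fewer than $n$ points,
and it adds $\eta(v,v_1\cdots v_n)$ to the $n$-point correlator of
$v_1,\dots,v_n\in V$.}
\end{equation}

\begin{lemma}\label{Lmatch}
In the situation of Lemma \ref{Ldesc}, some $\Omega'\in\cF(X)$ has the same genus zero
correlators as $\Omega$.
\end{lemma}

\begin{proof}
Let $n\ge3$. Suppose that $\Omega'\in\cF(X)$ and $\Omega$ have the same genus zero
correlators with fewer than $n$ points, and let $H$ be the difference of the $n$-point
ones. The genus zero topological recursion relation expresses a correlator with a
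$\psi$-class through correlators with fewer points. So $H$ is a symmetric $n$-linear
form on $V$.

Both theories satisfy \eqref{dfay} with the same $\xi$. In the algebra of $\Omega'$ we
have $\xi_0=a/(p-\pi)$, and $\pi$ generates this algebra because the coefficients of
$\xi_0$ span $V$. The terms of degree $n-2$ in \eqref{dfay} give
\[
H(a\pi^k,a\pi^l,\dots)=H(a,a\pi^{k+l},\dots).
\]
Hence $H(v_1,\dots,v_n)=\eta(m,v_1\cdots v_n)$ for some $m\in V$.

Start with $n=3$ and the member of $\cF(X)$ with $c_i=1$, $\delta=0$. In terms of its
product, the product of $\Omega$ is $(1+m)v_1v_2$. The element $1+m$ is invertible,
since $\Omega$ has a unit. The general member \eqref{family} has the product
$\mathbf c\,(1-\mathbf c\,\delta_1)^{-1}v_1v_2$, where $\mathbf c$ equals $c_i$ on the
$i$-th local factor. This follows from $\int_{\Mb_{0,k+3}}\psi_4\cdots\psi_{k+3}=k!$.
Every invertible element has the form $\mathbf c\,(1-\mathbf c\,\delta_1)^{-1}$ with
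$\delta_1$ nilpotent, so we can match the three-point correlators. For $n=4,5,\dots$ we
remove $H$ by adding $mz^{n-2}$ to $\delta$, using \eqref{shift}.
\end{proof}

\subsection{Classification of all theories}

\begin{theorem}\label{T3}
Let $\Omega$ be a CohFT of rank $N$ whose algebra has a unit. The following are
equivalent:

(i) $Z_\Omega$ is KP integrable;

(ii) $Z_\Omega$ satisfies the first KP equation along some $A,B,C\in V[[z]]$ such that
the constant term of $A$ is invertible;

(iii) there is a rational vector field $X$ on $\mathbb P^1$, with poles of orders $r_i-1$
and $\sum_i(r_i-1)=N$, such that
\[
\Omega\cong R^X\delta\Big(\bigoplus_ic_i\cdot W^{r_i}\Big)
\]
for some $c_i\in\C^*$ and some $\delta\in zV[[z]]$ with $\delta_1$ nilpotent.

In this case $Z_\Omega$ is a KP tau-function after the change $\xi^X$, with $Q=0$.
\end{theorem}

\begin{proof}
Lemma \ref{Lfirst} gives (i)$\Rightarrow$(ii). Proposition \ref{Psuff} gives
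(iii)$\Rightarrow$(i) and the last assertion. Assume (ii). For $N=1$ the theory is
semisimple and Theorem \ref{T1} applies. Let $N\ge2$, and take $\Omega'\in\cF(X)$ from
Lemma \ref{Lmatch}. We show that $\Omega=\Omega'$.

The two theories have the same genus zero correlators and satisfy \eqref{kp} along the
same directions. Therefore so do $\Omega^\mu$ and $\Omega'^\mu$. By Lemma \ref{Lss} and
Teleman's theorem, over $K$,
\[
\Omega^\mu=R\delta\,\Omega^{\rm top},\qquad\Omega'^\mu=R'\delta'\,\Omega^{\rm top}
\]
with the same topological part.

Apply Theorem \ref{T1} to both. Since $1$ and $\pi$ are linearly independent,
\eqref{Xform} determines the vector field from the algebra and from $a,b,a',b'$. The
series $\xi_0=a/(p-\pi)$ fixes the identification of state spaces. Hence $R=R'$. By
\eqref{shift}, the first coefficient in which $\delta$ and $\delta'$ differ would produce
a difference in genus zero. So $\delta=\delta'$ and $\Omega^\mu=\Omega'^\mu$. Both sides
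are defined over $\cO$, and setting $\mu=0$ completes the proof.
\end{proof}

\begin{remark}
In particular, the algebra of a KP integrable theory is generated by one element, and
its Frobenius manifold is generically semisimple. Vector fields with a single pole of
order $r-1$ depend on $r$ parameters modulo M\"obius transformations. They give a
precise form of the $r$-spin generalization asked for in Conjecture 3.2 of \cite{A1}.
Families of this kind are studied in \cite{A2,Kra,GJYZ}.
\end{remark}

\begin{remark}
The assumption of a unit cannot simply be dropped, since the zero theory has $Z=1$.
Apart from the theories in Lemma \ref{Ltheta}, we make no claim about CohFTs without a
unit. We also do not treat restrictions of $Z$ to proper subspaces of its variables,
or the multicomponent hierarchies.
\end{remark}

\end{document}
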